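\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\newcommand{\xhdr}[1]{\vspace{8pt}\noindent{\bf #1.\ }}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Optimal Calibrated Signaling\\ in Digital Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An advertising platform sends each bidder in a second-price auction a private, calibrated estimate of his click probability, and the bidder bids that estimate. Du, Tang, Wang and Zhang (2025) determined the signaling that maximizes the platform's revenue. Their proof solves a family of optimal transport problems and then optimizes the marginals through a long series of exchange arguments.

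We give a short, self-contained proof. Testing calibration against one monotone function yields an inequality that involves only the price and the number of clicks. Minimizing a function of the form $r+a/r$ then gives the optimal revenue. We also recover their second theorem, on individually rational signaling, by averaging each bidder's outcome with shared coin flips.
\end{abstract}

\section{Introduction}

A platform that sells ad impressions usually knows more than its advertisers about who will receive a click. It can pass some of this knowledge on as predicted click-through rates. Advertisers can use these predictions without seeing the model behind them, provided that they are \emph{calibrated}: among the impressions with prediction $x$, a fraction $x$ are clicked. Which calibrated predictions earn the platform the most?

\citet{DTWZ-25} answered this question for the second-price auction. Their optimal signaling has only four signals, and its price depends only on whether zero, one, or at least two bidders would receive a click. The proof of its optimality is far more involved than the signaling itself, which leads us to ask whether optimality can be verified directly.

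We show that it can. The characterization and the optimal signaling are due to Du et al.; our contribution is the proof. It occupies Sections~\ref{sec:construct} and~\ref{sec:bound} and uses no result from their paper or from duality theory.

\subsection{Problem Formulation}

There are $n\ge2$ bidders. The outcome $o_i\in\{0,1\}$ records whether bidder $i$'s ad would be clicked, and we call him a \emph{clicker} if $o_i=1$. The profile $\vec o$ has a prior $\lambda$ that is invariant under permutations of the bidders and is otherwise arbitrary.

\xhdr{Calibrated signaling}
A \emph{signaling} $\pi$ assigns to each $\vec o$ a distribution of signal profiles $\vec x\in[0,1]^n$. These distributions need not be discrete or symmetric.

\begin{definition}[Calibration]
A signaling is \emph{calibrated} if $\E[o_i\mid x_i]=x_i$ almost surely for every bidder $i$.
\end{definition}

\xhdr{Seller's objective}
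Bidder $i$ bids $x_i$. The price $p$ is the second-highest coordinate of $\vec x$, counted with multiplicity. The seller maximizes $\Rev[\pi]=\E[p]$ over calibrated signalings.

Ties are broken uniformly, and $\omega_i(\vec x)$ denotes the probability that $i$ wins. A signaling is \emph{individually rational} (IR) if $\E[\omega_i(\vec x)(o_i-p)]\ge0$ for every $i$.\footnote{Eqn.~(1) of \citet{DTWZ-25} prints $\E[o_i\mid x_i]$ in place of $o_i$. Every calibrated signaling meets that literal condition, because the winner bids at least the price. Their surplus calculations use the realized outcome, and so do we.}

\xhdr{Additional notation}
Let $K=\|\vec o\|_1$ be the number of clickers, and put
\[
\lambda_k=\Pr[K=k],\qquad J=\min\{K,2\},\qquad S=\E[K-J]=\sum\nolimits_{k\ge3}(k-2)\lambda_k .
\]
The maximum welfare is $\Wel=1-\lambda_0$. An algorithm is \emph{efficient} if it outputs a description of a signaling in time polynomial in $n$ and the bit length of the rational input $(\lambda_k)_k$.

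If $\lambda_0=\lambda_1=0$, then sending $\vec x=\vec o$ is IR and always produces two bids equal to $1$. This is optimal, and the prices for $K\le1$ concern only null events and can be chosen freely. From now on we assume $\lambda_0+\lambda_1>0$.

\subsection{Main Results}\label{sec:results}

Reading $0/0$ as $0$, define
\begin{equation}\label{eq:u}
u=\max\left\{\frac{2\lambda_0}{2\lambda_0+S},\ \frac{2\lambda_0+\sqrt2\,\lambda_1}{2\lambda_0+2\lambda_1+S}\right\}\in(0,1],
\end{equation}
and define the three prices
\begin{equation}\label{eq:t}
t_0=1-u,\qquad t_1=\max\left\{\frac12,\ 1-\frac{u}{\sqrt2}\right\},\qquad t_2=1 .
\end{equation}

\subsubsection{Optimal calibrated signaling}

\begin{theorem}[Optimal signaling; \citealp{DTWZ-25}, Theorem 1.1]\label{thm:main}
There is an efficiently computable optimal calibrated signaling $\pi^\star$ with the following properties.
\begin{itemize}
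\item[(i)] In every bid profile that it sends, at least two bidders share the highest bid.
\item[(ii)] Given $\vec o$, the price is $1$ if $K\ge2$, it is $t_1$ if $K=1$, and it is $t_0$ if $K=0$.
\end{itemize}
Moreover $t_1\in[1/2,1)$ and $t_0\in[0,t_1)$, with $t_0>0$ unless $S=0<\lambda_0$.
\end{theorem}

The original statement asserts $t_0>0$ without exception. That assertion fails when $S=0<\lambda_0$, for example with two bidders and a full-support prior. Appendix~\ref{apx} explains this and matches \eqref{eq:t} with the original formulas.

\begin{example}[Three bidders]\label{ex}
For $(\lambda_0,\dots,\lambda_3)=(0.1,0.4,0.4,0.1)$ we have $S=0.1$, $t_0\approx0.3039$ and $t_1\approx0.5078$. The optimal revenue is about $0.7335$.
\end{example}

\subsubsection{Optimal signaling under the IR condition}

Theorem~\ref{thm:main} gives $\Rev[\pi^\star]-\Wel=\lambda_0t_0-\lambda_1(1-t_1)$. The sign of this quantity separates the two cases of the second theorem.

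\begin{theorem}[IR signaling; \citealp{DTWZ-25}, Theorem 1.3]\label{thm:IR}
The supremum of the revenue over IR calibrated signalings is $\min\{\Rev[\pi^\star],\Wel\}$.
\begin{itemize}
\item[(a)] If $\lambda_0t_0\le\lambda_1(1-t_1)$, then for every $\eps>0$ an IR calibrated signaling with revenue at least $\Rev[\pi^\star]-\eps$ can be computed in time polynomial in the input length and $1/\eps$.
\item[(b)] Otherwise, an IR calibrated signaling with revenue exactly $\Wel$ can be computed efficiently.
\end{itemize}
\end{theorem}

\subsection{Our Techniques and Proof Overview}

The original proof symmetrizes the signaling and finds the best coupling of arbitrary bid marginals, with a separate linear program for $K\in\{1,n-1\}$. It then moves and merges probability mass until four signals remain. We never modify a competing signaling, so none of these reductions is needed.

\xhdr{Step 1 (Constructing the signaling, see Section~\ref{sec:construct})}
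Two bidders suffice to set the price. This leaves $K-J$ spare clickers, or $S$ on average, and they can be pooled with non-clickers to raise the price when $K\le1$. A four-row table verifies calibration.

\xhdr{Step 2 (Bounding the revenue, see Section~\ref{sec:bound})}
Calibration says that $(o_i-x_i)w(x_i)$ has mean zero for every bounded measurable $w$. We take $w(x)=1/\max\{1-x,c\}$. Below the cap, a clicker contributes $1$ and a non-clicker contributes $-x/(1-x)$, which counts the clickers needed to support his signal. The cap makes a clicker's contribution vanish as his signal approaches $1$. Both contributions are nonincreasing in $x$, so we can bound their sum by lowering the top two bids to $p$ and all other bids to $0$. What remains is a problem in the single variable $p$.

\xhdr{Step 3 (Restoring IR, see Section~\ref{sec:IR})}
We replace each signal by the average of the bidder's outcome and $M$ coin flips whose bias is that signal. This preserves calibration and breaks ties in favor of clickers.

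\subsection{Additional Related Work}

\xhdr{Signaling in auctions}
The only earlier proof of Theorems~\ref{thm:main} and~\ref{thm:IR} that we know is that of \citet{DTWZ-25}. Ladders of nearby calibrated signals that steer the allocation appear in \citet{BDPZ-22} and in the ``serrated sequence'' of Du et al. Step~3 is a binomial version of this idea, whose calibration follows from a textbook fact about exchangeable variables. \citet{LTWZ-26} study a different second-price model, with independent signals and equilibrium bidding.

\xhdr{Duality and feasible joint beliefs}
Step~2 is an instance of weak duality. \citet{ABS-23} give a general dual for multi-receiver persuasion, with multiplier functions for each receiver, and advocate guessing and verifying its solution. Their work extends the single-receiver duality of \citet{DK-19}. Our addition is the explicit multiplier for this auction and the monotonicity argument that verifies it. In probability theory, \citet{DP-80} found the sharp bound on the expected maximum of several conditional probabilities of one event. Their ``daisy'' construction also gives the same signal to a good state and to a few selected observers in the bad state. See \citet{BP-20} for this construction and for the description of calibration by test functions.

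\section{Constructing the Calibrated Signaling}\label{sec:construct}

The expected numbers of spare clickers needed to support the signals $t_1$ and $t_0$ will be
\[
A=\lambda_1\,\frac{2t_1-1}{1-t_1}\ge0,\qquad B=\lambda_0\,\frac{2t_0}{1-t_0}\ge0 .
\]
The value of $u$ is chosen so that these demands equal the supply.

\begin{lemma}[Balance]\label{lem:balance}
$A+B=S$.
\end{lemma}
\begin{proof}
By \eqref{eq:t}, $A=\lambda_1\max\{0,\sqrt2/u-2\}$ and $B=2\lambda_0/u-2\lambda_0$. Hence
\[
A+B=\max\left\{\frac{2\lambda_0}{u}-2\lambda_0,\ \frac{2\lambda_0+\sqrt2\,\lambda_1}{u}-2\lambda_0-2\lambda_1\right\}.
\]
By \eqref{eq:u}, both entries are at most $S$ and one of them equals $S$.
\end{proof}

\begin{definition}[The signaling $\pi^\star$]
Order the bidders uniformly at random subject to clickers coming first, and call the first two the \emph{leaders}.
\begin{itemize}
\item Both leaders receive $t_J$.
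\item The $K-J$ other clickers all receive $t_1$ with probability $A/S$, and otherwise receive $t_0$. If $S=0$, we read $A/S$ as $0$.
\item The other non-clickers receive $0$.
\end{itemize}
\end{definition}

\begin{proposition}[Feasibility]\label{prop:feasible}
The signaling $\pi^\star$ is calibrated and satisfies (i) and (ii) of Theorem~\ref{thm:main}. In particular, $\Rev[\pi^\star]=\E[t_J]$.
\end{proposition}
\begin{proof}
If $K\le1$, all non-leaders bid $0$. If $K\ge2$, the leaders bid $1$. So the leaders always share the highest bid $t_J$, which gives (i) and (ii).

By Lemma~\ref{lem:balance}, the expected numbers of recipients of each signal are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
signal $x$ & clickers & non-clickers\\
\midrule
$1$ & $2\Pr[K\ge2]$ & $0$\\
$t_1$ & $\lambda_1+A=\lambda_1t_1/(1-t_1)$ & $\lambda_1$\\
$t_0$ & $B=2\lambda_0t_0/(1-t_0)$ & $2\lambda_0$\\
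$0$ & $0$ & the rest\\
\bottomrule
\end{tabular}
\end{center}
If $t_0=0$, the last two rows merge. In every row, clickers make up a fraction $x$ of the total. By symmetry, dividing a row by $n$ gives $\Pr[x_i=x,\,o_i=1]$ and $\Pr[x_i=x,\,o_i=0]$ for each bidder $i$. Hence $\E[o_i\mid x_i]=x_i$.
\end{proof}

\section{Bounding the Seller's Revenue}\label{sec:bound}

Put
\[
c=u^2\in(0,1],\qquad w(x)=\frac{1}{\max\{1-x,\,c\}} .
\]
On $[0,1]$ the function $w$ is bounded and nondecreasing, and $w(0)=1$. The first lemma is the only fact about calibration that the upper bound needs.

\begin{lemma}[Budget inequality]\label{lem:budget}
Every calibrated signaling satisfies $\E[(2p-J)\,w(p)]\le S$.
\end{lemma}
\begin{proof}
For either value of $o$, the function $x\mapsto(o-x)w(x)$ is nonincreasing: it equals $-xw(x)$ when $o=0$, and $\min\{1,(1-x)/c\}$ when $o=1$.

Fix $\vec o$ and $\vec x$. Choose two bidders with the two highest bids, and let $h\le J$ be the number of clickers among them. Lowering their bids to $p$ and all other bids to $0$ gives
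\[
\sum_{i=1}^n(o_i-x_i)\,w(x_i)\ \le\ (h-2p)\,w(p)+(K-h)\ \le\ (J-2p)\,w(p)+(K-J),
\]
where the second inequality uses $w(p)\ge1$. Now take expectations. The left side has mean zero by calibration, and $\E[K-J]=S$.
\end{proof}

We attach the multiplier $c/2$ to this inequality. The prices \eqref{eq:t} then maximize the penalized revenue separately for each value of $J$.

\begin{lemma}[Optimal prices]\label{lem:prices}
For $j\in\{0,1,2\}$, the function $G_j(p)=p-\frac c2(2p-j)\,w(p)$ attains its maximum over $[0,1]$ at $p=t_j$.
\end{lemma}
\begin{proof}
Let $m=1-j/2$ and $r=\max\{1-p,c\}$. For both possible values of $r$ we have $p+c(1-p)/r=1+c-r$. Therefore
\[
G_j(p)=p+\frac{c(1-p)}{r}-\frac{cm}{r}=1+c-\Big(r+\frac{cm}{r}\Big).
\]
The expression in parentheses decreases up to $r=\sqrt{cm}$ and increases afterwards. Over $r\ge c$ it is therefore smallest at $r=\max\{\sqrt{cm},c\}$.

Definition \eqref{eq:t} says that $1-t_j=\min\{m,\sqrt{cm}\}$. Since $\sqrt{cm}$ lies between $c$ and $m$, we get $\max\{1-t_j,c\}=\max\{\sqrt{cm},c\}$. So $p=t_j$ gives the minimizing value of $r$.
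\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $w(t_0)=1/(1-t_0)$, because $u\ge u^2$. If $t_1>1/2$, then $u<1/\sqrt2$, so $1-t_1=u/\sqrt2>c$ and $w(t_1)=1/(1-t_1)$. If $t_1=1/2$, then $2t_1-1=A=0$. In both cases,
\begin{equation}\label{eq:tight}
\E[(2t_J-J)\,w(t_J)]=B+A=S .
\end{equation}
For any calibrated $\pi$, we apply Lemma~\ref{lem:budget}, Lemma~\ref{lem:prices} and \eqref{eq:tight}, in this order:
\[
\Rev[\pi]=\E[p]\ \le\ \E[G_J(p)]+\frac{cS}{2}\ \le\ \E[G_J(t_J)]+\frac{cS}{2}\ =\ \E[t_J].
\]
By Proposition~\ref{prop:feasible}, $\pi^\star$ is optimal and satisfies (i) and (ii).

The ranges of $t_0$ and $t_1$ follow from $u\in(0,1]$, and \eqref{eq:u} gives $u=1$ exactly when $S=0<\lambda_0$. Finally, $\pi^\star$ is described by $t_0$, $t_1$ and $A/S$. These numbers lie in $\mathbb Q(\sqrt2)$ and are computed exactly, with polynomial bit length, by $O(n)$ arithmetic operations and comparisons.
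\end{proof}

\section{Restoring the IR Condition}\label{sec:IR}

Fix an integer $M\ge0$. The signaling $\pi_M$ draws $\vec x$ from $\pi^\star$ and, independently of $(\vec o,\vec x)$, draws i.i.d.\ uniform variables $U_1,\dots,U_M$ on $(0,1)$. It sends bidder $i$ only the signal
\[
y_i=\frac{o_i+\#\{\ell:U_\ell<x_i\}}{M+1}.
\]
Note that $\pi_0$ is full revelation. Write $R=\lambda_0t_0+\lambda_1t_1$, so that
\[
\Rev[\pi^\star]=\Pr[K\ge2]+R,\qquad \Wel=\Pr[K\ge2]+\lambda_1 .
\]

\begin{lemma}[Breaking ties]\label{lem:ties}
The signaling $\pi_M$ is calibrated, its winner is a clicker whenever $K\ge1$, and
\[
\Rev[\pi_M]=\Pr[K\ge2]+\frac{M}{M+1}\,R .
\]
\end{lemma}
\begin{proof}
Given $x_i$, the outcome $o_i$ and the $M$ indicators of $U_\ell<x_i$ are i.i.d.\ Bernoulli variables with mean $x_i$, and $y_i$ is their average. By exchangeability $\E[o_i\mid x_i,y_i]=y_i$, so $\pi_M$ is calibrated.

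If $K\ge2$, the leaders bid $1$ and all non-clickers bid $0$. So a clicker wins and pays $1$. If $K\le1$, the non-leaders bid $0$, and the two leaders share the count $L=\#\{\ell:U_\ell<t_K\}$. A non-clicking leader bids $L/(M+1)$, while a clicking leader bids $(L+1)/(M+1)$ and wins outright. The price is $L/(M+1)$, whose mean given $K$ is $t_KM/(M+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IR}]
Summing the IR conditions shows that an IR signaling earns at most $\Wel$. By Theorem~\ref{thm:main}, it also earns at most $\Rev[\pi^\star]$ if it is calibrated.

Conversely, any mixture $\pi$ of the signalings $\pi_M$ is calibrated and symmetric, and it allocates to a clicker whenever there is one. Each bidder's expected utility is then $(\Wel-\Rev[\pi])/n$. So $\pi$ is IR as soon as $\Rev[\pi]\le\Wel$.

(a) Here $R\le\lambda_1$, so every $\pi_M$ is IR. With $M=\lceil1/\eps\rceil$, the revenue loss is $R/(M+1)\le\eps$.

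(b) Here $R>\lambda_1$. Take $M=\lfloor\lambda_1/(R-\lambda_1)\rfloor+1$, so that $RM/(M+1)\ge\lambda_1$. Use $\pi_M$ with probability $\theta=\lambda_1(M+1)/(RM)\in[0,1]$, and use $\pi_0$ otherwise. The revenue is $\Pr[K\ge2]+\lambda_1=\Wel$. Since $R$ is an element of $\mathbb Q(\sqrt2)$ of polynomial bit length, $M$ and $\theta$ can be computed in polynomial time.\footnote{The running time is that of producing the description $(t_0,t_1,A/S,M,\theta)$. Sampling directly from the definition takes $M$ uniform draws, and in case (b) $M$ is large when $R$ is close to $\lambda_1$. The original construction likewise needs an instance-dependent number of signals in this case.}
\end{proof}

\begin{thebibliography}{9}

\bibitem[Arieli et~al.(2023)]{ABS-23}
I.~Arieli, Y.~Babichenko, and F.~Sandomirskiy.
Feasible conditional belief distributions.
arXiv:2307.07672, 2023.

\bibitem[Bergemann et~al.(2022)]{BDPZ-22}
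D.~Bergemann, P.~D\"utting, R.~Paes~Leme, and S.~Zuo.
Calibrated click-through auctions.
In \emph{Proceedings of the ACM Web Conference}, pages 47--57, 2022. arXiv:2105.09375.

\bibitem[Burdzy and Pitman(2020)]{BP-20}
K.~Burdzy and J.~Pitman.
Bounds on the probability of radically different opinions.
\emph{Electronic Communications in Probability}, 25, 2020. arXiv:1903.07773.

\bibitem[Du et~al.(2025)]{DTWZ-25}
Z.~Du, W.~Tang, Z.~Wang, and S.~Zhang.
Optimal calibrated signaling in digital auctions.
arXiv:2507.17187, 2025.

\bibitem[Dubins and Pitman(1980)]{DP-80}
L.~E. Dubins and J.~Pitman.
A maximal inequality for skew fields.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 52, 1980.

\bibitem[Dworczak and Kolotilin(2019)]{DK-19}
P.~Dworczak and A.~Kolotilin.
The persuasion duality.
Working paper, 2019.

\bibitem[Liu et~al.(2026)]{LTWZ-26}
B.~Liu, W.~Tang, Z.~Wang, and S.~Zhang.
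Private private information in second-price auction.
arXiv:2604.24530, 2026.

\end{thebibliography}

\appendix
\section{Missing Details in Section~\ref{sec:results}}\label{apx}

This appendix compares Theorem~\ref{thm:main} with the original statement. The proofs above do not depend on it.

\xhdr{The closed forms}
Let $u_1$ and $u_2$ be the two fractions in \eqref{eq:u}. If $u=u_2$, then $A=\max\{0,\lambda_1(\sqrt2/u_2-2)\}$. If $u=u_1>u_2$, then $B=S$ and $A=0$. In that case $2\lambda_0/u_2-2\lambda_0>S$, and subtracting this from $(2\lambda_0+\sqrt2\lambda_1)/u_2-2\lambda_0-2\lambda_1=S$ gives $\lambda_1(\sqrt2/u_2-2)<0$. So the same formula for $A$ holds. Expanding it gives, for $\lambda_0,\lambda_1>0$,
\[
A=\max\left\{0,\ \frac{\lambda_1S+2(1-\sqrt2)\lambda_0\lambda_1}{\lambda_1+\sqrt2\,\lambda_0}\right\},\qquad
t_1=\frac{\lambda_1+A}{2\lambda_1+A},\qquad
t_0=\frac{S-A}{2\lambda_0+S-A}.
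\]
These are the formulas in Appendix~C.2 of \citet{DTWZ-25}. Their Lemma~4.2 prints $\lambda_0$ in place of $2\lambda_0$ in the last denominator; the factor $2$ counts the two leaders. Their three-bidder example, which has the prior of Example~\ref{ex}, lists the prices $0.383$ and $0.5226$. These would earn about $0.747$, which exceeds the upper bound, so they should be replaced by the values in Example~\ref{ex}.

\xhdr{The boundary case}
If $S=0<\lambda_0$, then $u=1$ and the optimal revenue is $\lambda_2+\lambda_1/2$. A signaling with price $1$ for $K\ge2$, a price of at least $1/2$ for $K=1$, and a positive price for $K=0$ would earn more than this. No such calibrated signaling exists, so the exception in Theorem~\ref{thm:main} is necessary.

\end{document}
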